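\documentclass[a4paper,11pt]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Sp}{\mathcal{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Rel}{\mathcal{R}}
\newcommand{\edot}{\boxdot}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\Id}{\mathrm{Id}}

\title{Optimal Coupling Time Bounds\\ for Envelope Perfect Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The envelope algorithm of Bu\v{s}i\'c, Gaujal and Pin draws an exact stationary sample of a non-monotone Markov chain by following two bounding trajectories. Their theorem applies whenever these trajectories meet, but does not say whether or when they do. We answer both questions for events that satisfy a one-step inequality, called dissipativity. The envelopes then meet for every ergodic chain, and in fixed dimension they do so within a logarithmic factor of the mixing time. For large classes of open queueing networks with buffers of size $C$, including non-monotone ones, we prove that they meet in $O(C^2\log C)$ steps on average, with no acyclicity or stability assumption. A Jackson network with three queues shows that both bounds have the optimal order. We also give a modified algorithm that needs only $O(C^2)$ steps when every queue communicates directly with the outside.
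\end{abstract}

\noindent{\bf AMS classification (2020):} Primary: 60J10, 65C05. Secondary: 60K25, 68M20.

\section{Introduction}

Coupling from the past, due to Propp and Wilson \cite{PW}, produces a state of a finite Markov chain that has exactly the stationary distribution. In general it follows one trajectory per state. If all events are monotone, two trajectories suffice, and Propp and Wilson showed that their mean coupling time exceeds the mixing time by at most a logarithmic factor.

For non-monotone chains one can follow bounding processes instead \cite{KM,Huber}. Bu\v{s}i\'c, Gaujal and Pin \cite{BGP}, extending \cite{BGV}, made this construction automatic on a lattice. Their Envelope Perfect Sampling Algorithm (EPSA) returns a stationary sample \emph{provided that its two envelopes meet} \cite[Theorem 3.2]{BGP}. For almost space homogeneous events (ASHEs) in dimension $d$, each step costs $O(d^2)$ operations \cite[Theorem 4.4]{BGP}. Two questions remain.

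\begin{itemize}
\item The first is whether the envelopes meet, and how their coupling time compares with the mixing time. The evidence in \cite{BGP} consists of experiments and of one-step estimates on the width of the envelopes. Bu\v{s}i\'c and Coupechoux \cite{BC} analyzed a variant of EPSA on a particular model with high service rates. By a different method, G\"obel et al.\ \cite{GLMP} turn any rapidly mixing chain into a perfect sampler, but they need a mixing bound in advance and an occasional exhaustive computation.

\item The second is how the coupling time of a queueing network grows with the capacities. Dopper, Gaujal and Vincent \cite{DGV} proved a quadratic bound, valid at all loads, for acyclic Jackson networks with losses. With cycles, the polynomial bounds of Anselmi and Gaujal \cite{AG} and of Bu\v{s}i\'c et al.\ \cite{BDGP} rest on a condition on the drifts, called hyper-stability. We know of no polynomial bound for general topologies and loads, even in the monotone case.
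\end{itemize}

In this paper we answer both questions for \emph{dissipative} events (Section \ref{sec:def}). Roughly speaking, these may widen the envelopes or behave non-monotonically, as long as this is paid for by a decrease of the mean width.

Our main result (Section \ref{sec:main}) shows that the envelopes then meet whenever the chain is ergodic, and it extends the comparison of Propp and Wilson to these non-monotone chains. Under a further local condition, it gives an explicit bound of order $C^2\log C$, where $C$ is the largest capacity.

In view of \cite{DGV}, one might expect the true order to be $C^2$. Section \ref{sec:tight} disproves this: the logarithm is needed for three queues with blocking. In Section \ref{sec:desync} we remove it, for a large subclass, by changing the events used to simulate the chain.

The last part (Section \ref{sec:ex}) treats networks with forks, negative customers, batches, blocking, multiple servers and index routing. It also covers arbitrary ASHEs, joins included, when blocking events are rare enough. For Jackson networks with losses, our bound is polynomial in the number of queues as well. The bounds of \cite{DGV,AG,BDGP} remain sharper in $C$ where they apply.

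We use path coupling \cite{BD}, and a variance argument modeled on the reverse Poincar\'e inequality of Bakry--\'Emery theory \cite{BGL}. A related theorem of M\"unch and Salez \cite{MS} bounds the mixing time of a non-negatively curved chain by a multiple of its squared diameter. Their coupling is chosen separately for each pair of states, so it does not bound the running time of a perfect sampler.

\section{Definitions and Basic Properties}\label{sec:def}

The state space is $\Sp=\prod_{i=1}^d\{0,\dots,C_i\}$ with the product order, where $C_i\ge1$. We write $C=\max_iC_i$. The unit vectors are $e_1,\dots,e_d$, and $e_0=0$. An \emph{edge} is a pair of states $(x,x+e_i)$ with $i\ge1$.

\subsection{Markov Automata and Envelopes}

We follow \cite{BGP}. A \emph{Markov automaton} consists of a finite set $A$ of events, a probability distribution $p$ on $A$, and an action $x\mapsto x\cdot a$ of each event on $\Sp$. Independent events $u_1,u_2,\dots$ of law $p$ generate a Markov chain, whose transition matrix is denoted by $P$. The \emph{lazy version} of the automaton applies the identity with probability $1/2$ and an event of law $p$ otherwise.

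For a nonempty interval $I=[m,M]$, let $I\edot a$ be the smallest interval containing $\{x\cdot a:x\in I\}$. The \emph{envelope chain} is $I_t=[m_t,M_t]=I_{t-1}\edot u_t$. Let $\tau_e$ be the first time at which it is a single point, when $I_0=\Sp$.

EPSA starts this chain from $\Sp$ at times $-1,-2,-4,\dots$, reusing its events, until it finds a single point at time $0$. That point is stationary \cite[Theorem 3.2]{BGP}. The backward coupling time has the same law as $\tau_e$, so EPSA makes at most $4\,\E\tau_e$ envelope updates on average.

Put $\bar d(t)=\max_{x,y}\|P^t(x,\cdot)-P^t(y,\cdot)\|_{TV}$ and $\tmix=\min\{t:\bar d(t)\le1/\mathrm e\}$. The function $\bar d$ is submultiplicative, and $\bar d(t)\le\PP(\tau_e>t)$. By Markov's inequality,
\begin{equation}\label{eq:lower}
\tmix\le\mathrm e\,\E\tau_e .
\end{equation}

\subsection{Dissipative Automata}

A \emph{scale} is a family of functions $\phi_i$ on $\{0,\dots,C_i\}$ with $\phi_i(0)=0$ and $1\le\phi_i(s+1)-\phi_i(s)\le\alpha$. The \emph{unit scale} is $\phi_i(s)=s$. A scale defines a distance and a width,
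\[
\delta(x,y)=\sum_i|\phi_i(x_i)-\phi_i(y_i)|,\qquad W([m,M])=\delta(m,M).
\]
Lipschitz constants refer to $\delta$. Since $\delta$ is a path metric, they can be checked on edges.

We also fix a partition of $\{1,\dots,d\}$ into \emph{groups}. For a group $U$, let $f_U(x)=\sum_{i\in U}\phi_i(x_i)$ and $W_U([m,M])=f_U(M)-f_U(m)$. We set
\[
f=\sum_Uf_U,\qquad D=W(\Sp),\qquad N=\max_UW_U(\Sp),\qquad \Lambda=2+\ln D .
\]

\begin{definition}
An event $a$ is \emph{neutral} for $I=[m,M]$ if $I\edot a=[m\cdot a,M\cdot a]$ and $W_U(I\edot a)=W_U(I)$ for every group $U$. The automaton is \emph{dissipative}, with constant $\theta\in(0,1]$, if for every interval $I$ and for $a$ of law $p$,
\begin{equation}\label{eq:diss}
W(I)-\E\,W(I\edot a)\ \ge\ \theta\,\PP(a\text{ is not neutral for }I).
\end{equation}
\end{definition}

If $I\edot a=[m',M']$, the \emph{excess} of $a$ on $I$ is
\[
\chi(I,a)=\delta(m',m\cdot a)+\delta(M',M\cdot a).
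\]
It vanishes when $a$ is monotone or is neutral for $I$. We put $\kappa=\theta^{-1}\max_{I,a}\chi(I,a)$.

The next condition says that a short, reasonably likely sequence of events can reduce the distance between two states. The two states may receive different sequences.

\begin{definition}
Let $L\ge1$ be an integer and $0<q\le1$. The automaton is \emph{$(L,q)$-steerable} if, for all distinct $x\le y$, there are sets of words $\Gamma\subset A^\ell$ and $\Gamma'\subset A^{\ell'}$, with $0\le\ell,\ell'\le L$ and each of probability at least $q$, such that
\[
\E\,\delta(x\cdot u,\,y\cdot u')\le\delta(x,y)-1 .
\]
Here $u$ and $u'$ are independent random words conditioned to lie in $\Gamma$ and $\Gamma'$. The empty word has probability one.
\end{definition}

\subsection{Queueing Events}

An \emph{ASHE} \cite{BGP} is given by a vector $v\in\mathbb Z^d$ and a relation $\Rel$ on the components. Component $i$ is \emph{critical} at $x$ if $x_i+v_i\notin[0,C_i]$. Component $j$ is \emph{blocked} at $x$ if $(i,j)\in\Rel$ for some critical $i$. The event leaves the blocked components unchanged and replaces each other $x_j$ by $((x_j+v_j)\vee0)\wedge C_j$.

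The ASHE is \emph{active} at $i$ if $v_i\ne0$. It is a \emph{plain} arrival or departure if $\Rel=\emptyset$ and $v=e_i$ or $v=-e_i$. It is \emph{uniform} on $I$ if all states of $I$ have the same blocked components. In that case it acts on $I$ as a truncated translation, so that $I\edot a=[m\cdot a,M\cdot a]$.

For every ASHE, $(x\cdot a)_j-x_j$ lies between $0$ and $v_j$. The same is therefore true of $m'_j-m_j$ and $M'_j-M_j$. Hence the $j$th side of an interval gains at most $|v_j|$ new points, and
\begin{equation}\label{eq:excess}
\chi(I,a)\le2\alpha\|v\|_1 .
\end{equation}

A \emph{routing event} has a source $i\in\{0,\dots,d\}$, a threshold $k\ge1$ and a nonempty set of destinations $j\ne i$, where $0$ is the outside. Each destination has an index that is a nondecreasing function of $x_j$, or a constant if $j=0$. The event is enabled if $i=0$ or $x_i\ge k$. It then sends one customer from $i$ to the destination of least index, with ties broken in a fixed order. If that queue is full, either the customer is lost (policy CL) or nothing happens (policy RS).

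Thresholds describe multiple servers, and indices describe rules such as Join the Shortest Waiting time. The routing event with $k=1$ and a single destination $j$ is denoted by $a_{ij}$.

\begin{lemma}\label{lem:routing}
Routing events are monotone and never increase the width in the unit scale. An automaton whose events have these two properties is dissipative for the unit scale and a single group, with $\theta=1$ and $\kappa=0$.
\end{lemma}

\begin{proof}
For the first claim it suffices to show that $y\cdot a-x\cdot a\in\{e_0,\dots,e_d\}$ when $y=x+e_l$. This is clear if the event is enabled at neither state. If it is enabled at $y$ only, then $l=i$ and $y\cdot a$ is $x$, $y$ or some $x+e_j$. If it is enabled at both, they make the same move unless $x$ selects destination $l$. In that case $x\cdot a=y-e_i$, while $y\cdot a$ is $y-e_i$, $y$ or some $y-e_i+e_j$.

For the second claim, an event that is not neutral lowers $W$ by at least $1$.
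\end{proof}

\section{Coupling Time of the Envelopes}\label{sec:main}

\begin{theorem}\label{thm:main}
Consider a dissipative Markov automaton.
\begin{itemize}
\item[(a)] EPSA stops almost surely if and only if $\tmix<\infty$. In particular, it stops if $P$ is irreducible and aperiodic. Moreover,
\[
\mathrm e^{-1}\tmix\ \le\ \E\tau_e\ \le\ (1+\kappa)\min\{K,\,2\Lambda\}\;\tmix\,\Lambda ,
\]
where $K$ depends only on $d$, $\alpha$ and $\theta$.
\item[(b)] If the automaton is $(L,q)$-steerable, then
\[
\E\tau_e\ \le\ 15\,L\,2^L\,\frac{\alpha^2(1+\kappa)}{\theta}\;\frac{N^2}{q}\,\Lambda .
\]
\end{itemize}
\end{theorem}

We first reduce both parts to an estimate on the original chain.

\subsection{From the Chain to its Envelopes}

Write $W_t=W(I_t)$, and let $n_T$ be the number of steps among the first $T$ that are not neutral. Summing \eqref{eq:diss} gives, for every initial interval,
\begin{equation}\label{eq:budget}
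\theta\,\E n_T\le W_0-\E W_T .
\end{equation}
For an edge $(x,y)$ we have $\E\,\delta(x\cdot a,y\cdot a)\le\E\,W([x,y]\edot a)\le\delta(x,y)$. Thus $P$ maps $1$-Lipschitz functions to $1$-Lipschitz functions.

\begin{lemma}\label{lem:reduce}
If $P^Tf$ is $(1-\gamma)$-Lipschitz for some $\gamma\in(0,1]$, then $\E\tau_e\le(1+\kappa)T\Lambda/\gamma$.
\end{lemma}

\begin{proof}
Start from any interval. Let $g_s=P^sf$ and $S_t=g_{T-t}(M_t)-g_{T-t}(m_t)$. Since $g_{T-t-1}$ is $1$-Lipschitz,
\[
S_{t+1}\le g_{T-t-1}(M_t\cdot u_{t+1})-g_{T-t-1}(m_t\cdot u_{t+1})+\chi(I_t,u_{t+1}).
\]
Hence $\E S_{t+1}\le\E S_t+\E\chi(I_t,u_{t+1})$. We have $S_T=W_T$ and $S_0\le(1-\gamma)W_0$, and the sum of the excesses is at most $\kappa\theta n_T$. By \eqref{eq:budget},
\[
\E W_T\le(1-\gamma)W_0+\kappa\,(W_0-\E W_T).
\]
That is, $\E W_T\le(1-\beta)W_0$ with $\beta=\gamma/(1+\kappa)$.

A nonzero width is at least $1$, so $\PP(\tau_e>kT)\le D(1-\beta)^k$. Therefore
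\[
\E\tau_e\le T\sum_{k\ge0}\min\{1,D(1-\beta)^k\}
\le T\big(\lceil\beta^{-1}\ln D\rceil+\beta^{-1}\big)\le T\Lambda/\beta .\qedhere
\]
\end{proof}

In the rest of this section, $(x,y)$ is an edge of length $w=\delta(x,y)\in[1,\alpha]$. The same events drive the trajectories $X_t$ and $Y_t$ from $x$ and $y$, and the envelope chain from $[x,y]$. Thus $\delta(X_t,Y_t)\le W_t$.

Let $G_t=\{n_t=0\}$ and $\varepsilon=\PP(G_T^c)$. On $G_t$ we have $I_t=[X_t,Y_t]$, and every group has its initial width. By \eqref{eq:budget},
\begin{equation}\label{eq:edge}
\E W_T\le w-\theta\varepsilon,\qquad\text{and so}\qquad \E[W_T;G_T^c]\le(w-\theta)\varepsilon .
\end{equation}

\subsection{Comparison with the Mixing Time}

The Lipschitz constant of $P^tf$ is at most $D\,\bar d(t)$. To avoid a second logarithm we must remove the prefactor $D$. The next lemma does this. For a square matrix $Q$, let $\|Q\|$ be its largest absolute row sum, and let $\nu(Q)=\sum_j\max_i|Q_{ij}|$.

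\begin{lemma}\label{lem:det}
Let $Q=Q_1+Q_2$ with $\nu(Q_1)\le K_0$ and $\|Q_2\|\le1-2c$, where $0<c\le1/4$. Let $\xi$ be a column vector with $\|\xi\|_\infty\le1$ and $\sup_k2^k\|Q^k\xi\|_\infty<\infty$. Then
\[
\|Q^k\xi\|_\infty\le K_1(1+c/2)^{-k}\qquad(k\ge0),
\]
where $K_1$ depends only on $K_0$ and $c$.
\end{lemma}

Appendix \ref{app} contains the proof.

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
If $\tau_e<\infty$ almost surely, then $\bar d(t)\to0$. The lower bound is \eqref{eq:lower}. Assume now that $\tmix<\infty$, and let $\pi$ be the stationary law.

For $T=\tmix\lceil\ln 2D\rceil\le\tmix\Lambda$, the oscillation of $P^Tf$ is at most $D\,\bar d(T)\le1/2$. Lemma \ref{lem:reduce} with $\gamma=1/2$ gives the bound with the factor $2\Lambda$.

For the bound with the factor $K$, put $c=\theta/(4\alpha)$ and take instead $T=\tmix\lceil\ln(1/(2c))\rceil$. Then $\bar d(T)\le2c\le1/2$. For an edge $b=(x,y)$ of length $w_b=w$, let $\nabla g(b)=(g(y)-g(x))/w_b$. Fix a shortest lattice path between every two states. Let $\sigma(b')=\pm1$ if the path from $X_T$ to $Y_T$ crosses the edge $b'$ upwards or downwards, and let $\sigma(b')=0$ otherwise. The matrix
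\[
Q(b,b')=\frac{w_{b'}}{w_b}\,\E\,\sigma(b')
\]
satisfies $\nabla P^Tg=Q\nabla g$ for every $g$. Define $Q_1$ and $Q_2$ by inserting in this expectation the factors $\omega$ and $1-\omega$ respectively, where
\[
\omega=\mathbf 1_{G_T}\min\Big\{1,\frac{\pi(X_T)}{P^T(x,X_T)}\Big\}.
\]

The path has length $w$ on $G_T$, and length at most $W_T$ in any case. By \eqref{eq:edge},
\[
\sum_{b'}|Q_2(b,b')|\le\frac{w-\theta}{w}+\|P^T(x,\cdot)-\pi\|_{TV}\le1-4c+2c .
\]
Next let $H(z)$ be the set of edges on increasing paths from $z$ with at most $\alpha$ edges, so that $|H(z)|\le\alpha d^\alpha$. On $G_T$ the path from $X_T$ to $Y_T$ lies in $H(X_T)$. Hence
\[
|Q_1(b,b')|\le\alpha\sum_{z\,:\,b'\in H(z)}\pi(z),\qquad\text{and}\qquad \nu(Q_1)\le\alpha^2d^\alpha .
\]

Finally, $\xi=\nabla f$ satisfies $\|\xi\|_\infty=1$ and $\|Q^k\xi\|_\infty\le D\,\bar d(kT)\le D2^{-k}$. By Lemma \ref{lem:det}, $P^{kT}f$ is $\frac12$-Lipschitz for some $k$ that depends only on $d$, $\alpha$ and $\theta$. Lemma \ref{lem:reduce} completes the proof.
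\end{proof}

\subsection{An Explicit Bound}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
We pass to the lazy version. This doubles $\E\tau_e$ and preserves $\theta$ and $\kappa$. After padding with the identity, all steering words have length exactly $L$, and the sets $\Gamma,\Gamma'$ have probability at least $q'=2^{-L}q$. Let $n=\lceil4N^2/q'\rceil$ and $T=nL$.

Let $U$ be the group containing the direction of the edge $(x,y)$, and let $g_s=P^sf_U$. We bound $g_T(y)-g_T(x)$ from both sides. The difference $f_U(Y_T)-f_U(X_T)$ equals $w$ on $G_T$, and is always at least $-W_T$. By \eqref{eq:edge},
\begin{equation}\label{eq:below}
g_T(y)-g_T(x)\ge w-2w\varepsilon .
\end{equation}

For $0\le k\le n$, the variables $Z_k=g_{T-kL}(X_{kL})$ and $Z'_k=g_{T-kL}(Y_{kL})$ form two martingales with values in $[0,N]$. Let $s_k$ and $s'_k$ be the standard deviations of $Z_{k+1}$ and $Z'_{k+1}$ given the first $kL$ events. Martingale increments are orthogonal, so $\sum_{k<n}\E(s_k^2+s_k'^2)\le N^2/2$. Hence there is a deterministic $k<n$ with
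\[
\E(s_k+s'_k)\le N/\sqrt n\le\sqrt{q'}/2 .
\]

On $G_{kL}$ the states $X_{kL}\le Y_{kL}$ are distinct, so they have steering sets $\Gamma,\Gamma'$. By the Cauchy--Schwarz inequality, requiring the next $L$ events to form a word of $\Gamma$ changes the conditional mean of $Z_{k+1}$ by at most $s_k/\sqrt{q'}$. The same holds for $\Gamma'$, $Z'_{k+1}$ and $s'_k$. Since $g_{T-(k+1)L}$ is $1$-Lipschitz, we obtain on $G_{kL}$
\[
Z'_k-Z_k\le\delta(X_{kL},Y_{kL})-1+(s_k+s'_k)/\sqrt{q'} .
\]
Outside $G_{kL}$ we use $Z'_k-Z_k\le\delta(X_{kL},Y_{kL})$. Taking expectations gives
\begin{equation}\label{eq:above}
g_T(y)-g_T(x)\le w-(1-\varepsilon)+\tfrac12 .
\end{equation}

Together, \eqref{eq:below} and \eqref{eq:above} yield $\varepsilon\ge1/(2+4w)\ge1/(6\alpha)$. By \eqref{eq:edge}, $\E\,\delta(X_T,Y_T)\le(1-\gamma)w$ with $\gamma=\theta/(6\alpha^2)$. This holds for every edge, so $P^Tf$ is $(1-\gamma)$-Lipschitz. We apply Lemma \ref{lem:reduce}, use $T\le5L2^LN^2/q$, and divide by two.
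\end{proof}

\section{Tightness}\label{sec:tight}

\subsection{The Logarithm is Necessary}

Consider three queues of capacity $C$ and the twelve events $a_{ij}$, where $0\le i\ne j\le3$. The arrivals $a_{0j}$ have rate $\rho$ and the other events have rate $1$. Probabilities are proportional to rates.

\begin{theorem}\label{thm:tight}
There is a constant $c>0$ such that the following hold for all large $C$.
\begin{itemize}
\item[(i)] With policy RS and $\rho=1$, we have $\E\tau_e\ge c\,C^2\ln C$.
\item[(ii)] With policy CL and $\rho=1-8(\ln\ln C)/C$, we have $\E\tau_e\ge c\,C^2\ln C/(\ln\ln C)^2$.
\end{itemize}
\end{theorem}

Part (ii) shows that a quadratic bound uniform in the load, as in \cite{DGV}, cannot extend to networks with cycles. The idea of the proof is that two trajectories keep a constant fraction of their difference as long as one queue stays away from its boundaries.

\begin{proof}
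Let $R=C$ in case (i), and let $R=C/(8\ln\ln C)$ in case (ii). In both cases we work with policy RS. In case (ii) we shall stop before any queue is full, so the policy makes no difference.

The chain is reversible for $\pi(x)\propto\rho^{x_1+x_2+x_3}$. Under $\pi$ the coordinates are independent, and for large $C$ each takes any given value with probability at most $2/R$. Set
\[
n=\lfloor C^{1/4}\rfloor,\qquad \ell=\lfloor\log_4\sqrt n\rfloor,\qquad t=\lfloor\ell R^2/5000\rfloor .
\]
Let $X$ be a stationary trajectory. Let $Y$ use the same events and start from $X(0)+ne_1$, truncated at the capacity. By Lemma \ref{lem:routing}, $X\le Y$ and $W=\|Y-X\|_1$ is nonincreasing. Initially $W\le n$, with equality with probability $1-o(1)$. It suffices to prove that $\PP(W(t)>0)\ge3/4-o(1)$.

\emph{Crossings.} Let $\mathcal E(h)=\frac12\E\big[(h(X(1))-h(X(0)))^2\big]$, and suppose that $h=1$ on $F$ and $h=0$ on $F'$. A time $s$ \emph{starts a crossing} if $X(s)\in F$ and the next visit to $F\cup F'$ is in $F'$. The probability of this is the effective conductance between $F$ and $F'$, which is at most $\mathcal E(h)$ by the Dirichlet principle \cite[Chapter 2]{LP}. So on average at most $t\,\mathcal E(h)$ crossings start before time $t$.

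\emph{Stages.} Let $r_k(x)=1+\min\{x_k,C-x_k\}$ and $r=\max_kr_k$. We divide time into consecutive stages. At the start of a stage we select the least $k$ with $r_k(X)=r(X)$. The stage ends as soon as $r_k(X)\le r(X)/2$.

We have $\pi(r\le s)\le(4s/R)^3$ for all $s>0$, and therefore
\[
\E_\pi r^{-2}=\int_0^\infty2s^{-3}\,\pi(r\le s)\,ds\le48/R^2 .
\]
One step changes $r_k/r$ by at most $2/r$. Thus $h_k=(2r_k/r-1)^+$ has $\mathcal E(h_k)\le384/R^2$. Each completed stage contains a crossing from $\{h_k=1\}$ to $\{h_k=0\}$, for its own $k$. The mean number of stages completed by time $t$ is then at most $1152\,t/R^2<\ell/4$. With probability at least $3/4$, fewer than $\ell$ stages are completed.

\emph{Exceptional states.} Let $\zeta$ be the first time at which $r(X)\le2n+2$ or, in case (ii) only, $\max_kX_k\ge C/2$. The first condition is met by time $t$ with probability at most $(t+1)(8(n+1)/R)^3=o(1)$.

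For the second condition, note that in case (ii)
\[
\pi_0:=\pi(\max_kx_k>C/4)\le3\rho^{C/4}\le3(\ln C)^{-2}.
\]
The function $h=(2-4\max_kx_k/C)^+\wedge1$ has $\mathcal E(h)\le16\pi_0/C^2$. Counting crossings, the second condition is met by time $t$ with probability at most $\pi_0(1+16t/C^2)=o(1)$. Hence $\PP(\zeta\le t)=o(1)$.

\emph{Loss of width in one stage.} Consider a stage with index $k$ that starts with $W=w>0$, and stop at its end or at $\zeta$. Until then $0<X_k\le Y_k<C$. Put $\Delta=Y_k-X_k$. The pair $(W,\Delta)$ can change only through a queue $i\ne k$, in one of two ways.
\begin{itemize}
\item If $X_i=0<Y_i$, then $a_{i0}$ lowers $W$ by one and $a_{ik}$ raises $\Delta$ by one.
\item If $X_i<C=Y_i$, then $a_{0i}$ lowers $W$ by one and $a_{ki}$ raises $\Delta$ by one. In case (ii) this situation does not occur before $\zeta$.
\end{itemize}
In each situation the two events are equally likely. So $W+\Delta$ is a martingale whose jumps are $\pm1$. Each jump lowers the nonnegative quantity $W-\Delta$ by one, so there are at most $w$ jumps. By Doob's inequality, the martingale ever falls $w/2$ below its initial value with probability at most $4/w$. Otherwise $2W\ge W+\Delta>w/2$ throughout the stage.

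By induction, $W$ remains positive until $\zeta$ or the end of stage $\ell$, except with probability at most $\sum_{j<\ell}4^{j+1}/n=o(1)$. Combining the three estimates gives $\PP(W(t)>0)\ge3/4-o(1)$.
\end{proof}

\begin{remark}\label{rem:opt}
The network in (i) is dissipative and $(1,1/12)$-steerable, so its mean coupling time is $\Theta(C^2\log C)$. Its lazy version has $\tmix=O(C^2)$, by \eqref{eq:lower} and Theorem \ref{thm:desync} below. Both parts of Theorem \ref{thm:main} therefore have the optimal order in $C$.

The dependence on $d$ in part (b) is also optimal. Take $j$ disjoint copies of this network, with one group per copy. Part (b) gives $O(jC^2\log(jC))$, and Theorem \ref{thm:tight} gives the lower bound $c\,jC^2\ln C$. The test function $x_1$ shows that one copy has spectral gap $\lambda\le3/C^2$. If the events occur at the times of a Poisson process of rate $j$, the copies are independent, and each is uncoupled at time $s$ with probability at least $\mathrm e^{-\lambda s}$. Hence also $\E\tau_e\ge jC^2(\ln j)/3$.
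\end{remark}

\subsection{The Hypotheses Cannot be Dropped}

The nonexpansive properties studied in \cite[Section 4.2]{BGP} do not by themselves give a polynomial bound.

\begin{example}[Steerable but not dissipative]\label{ex:parity}
Take one queue and two equally likely events: a plain arrival, and the batch service with $v=-2$ and $\Rel=\{(1,1)\}$. Neither increases $M-m$, and the automaton is $(1,1/2)$-steerable. The trajectories from $0$ and $1$ have different parities until one of them has reached $C$. Since $\frac12(\frac54+\frac{16}{25})<1$, the mean of $(5/4)^{X_t}$ is bounded uniformly in $t$ and $C$ for both. So $\PP(\tau_e\le t)=O(t\,(4/5)^C)$, and $\E\tau_e$ is exponential in $C$.
\end{example}

\begin{example}[Dissipative but not steerable uniformly in $C$]
Take two queues of capacity $C$. With probability $1/3$ apply the ASHE with $v=(1,-1)$ and $\Rel=\emptyset$, and otherwise apply $a_{12}$ with policy RS. This automaton is dissipative by Lemma \ref{lem:routing}, and $C$ repetitions of the first event make the envelopes meet. The trajectories from $(0,C)$ and $(0,C-1)$ differ by $e_2$ until their common first coordinate reaches $C-1$. That coordinate is a reflected random walk with negative drift, so $\E\tau_e$ is again exponential in $C$.
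\end{example}

\section{Desynchronized Events}\label{sec:desync}

The envelopes depend on the automaton chosen to represent the chain. We use this freedom to let the two endpoints move independently some of the time.

Suppose that each queue $i$ has a plain event $a_i$, either an arrival or a departure. Define $h:\{0,\dots,C\}\to\{0,1\}$ by $h(s)=b_0+\sum_{j\ge1}b_js_j\bmod2$, where the $s_j$ are the binary digits of $s$ and the $b_j$ are independent fair bits. The values of $h$ are uniform and pairwise independent.

The \emph{desynchronized automaton} draws $a$ and $h$ independently at each step. If $a=a_i$, it applies $a$ to the states $x$ with $h(x_i)=1$ and fixes the others. Any other $a$ is applied to all states if $h(0)=1$, and to none otherwise.

This automaton generates $(\Id+P)/2$, which has the same stationary distribution as $P$. The events $(a_i,h)$ are monotone, because they move one coordinate by at most one unit in a fixed direction. So the only new cost of an envelope update is $O(\log C)$ bit operations.

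\begin{theorem}\label{thm:desync}
Suppose that $p(a_i)\ge q$ for all $i$. Suppose also that, for some integer $w_0\ge0$, the original automaton satisfies $\E\,W(I\edot a)\le W(I)$ whenever $\|M-m\|_1>w_0$. Then for the desynchronized automaton,
\[
\E\tau_e\le(4/q)^{w_0}\big(4D^2/q+w_0\big).
\]
In particular, $\E\tau_e\le4D^2/q$ if the original automaton is dissipative.
\end{theorem}

\begin{proof}
We use the second moment argument of \cite{LRS}. The mean change of $W$ in one step is half of the original one. If $m_i<M_i$, then with probability at least $q/4$ the event is $a_i$ and it is applied only to the endpoint that it moves inwards. This lowers $\|M-m\|_1$ by one and $W$ by at least one. As long as $\|M_t-m_t\|_1>w_0$, it follows that
\[
\E\big[(D-W_{t+1})^2-(D-W_t)^2\mid I_t\big]\ge\E\big[(W_{t+1}-W_t)^2\mid I_t\big]\ge q/4 .
\]
By optional stopping, the mean time to reach $\|M-m\|_1\le w_0$ is at most $4D^2/q$, from any interval. The envelopes then meet within $w_0$ further steps with probability at least $(q/4)^{w_0}$. If they do not, we repeat the argument.
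\end{proof}

The order $C^2$ cannot be improved. For the chain of Theorem \ref{thm:tight}(i), lazy or not, every representation has $\E\tau_e\ge\sum_t\bar d(t)\ge1/\lambda\ge C^2/3$.

Theorem \ref{thm:desync} applies to Example \ref{ex:parity} with $w_0=0$. It also applies to a single queue with unit services and arrivals in batches of size at most $k$, rejected when they do not fit. There one can take $w_0=k$, by \cite[Proposition 4.8]{BGP}. This gives $O(C^2)$ steps at any fixed load, for the queue on which \cite[Section 7.2]{BGP} found EPSA exponentially slow in overload.

\section{Queueing Network Examples}\label{sec:ex}

We now check the hypotheses of Theorem \ref{thm:main} for three families of networks. We state the conclusion of part (b); part (a) applies as well.

\subsection{Forks, Negative Customers and Batches with Losses}

Consider a network whose events are ASHEs of two kinds. An \emph{external event} has $\Rel=\emptyset$ and an arbitrary vector $v$. A \emph{service of queue $i$} has $v_i=-1$ and $\Rel=\{(i,j):j\ne i\}$, and its other entries $v_j$ are arbitrary integers. A service may thus send batches of positive or negative customers to several queues, and whatever does not fit is lost. Such networks are in general not monotone.

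Let $A_i$ be the set of services of queue $i$, and assume that $\mu_i=p(A_i)>0$. Put $\mu=\min_i\mu_i$, and let $V$ be the largest $\|v\|_1$ of a service. Define the matrix $H$ by
\[
H_{ii}=0,\qquad H_{ij}=\frac1{\mu_i}\sum_{a\in A_i}p(a)\,|v_j(a)|\quad(j\ne i).
\]

\begin{corollary}\label{cor:loss}
Suppose that $H$ has spectral radius less than one. Let $\alpha$ be the largest row sum of $(\Id-H)^{-1}$. Then, whatever the external events,
\[
\E\tau_e\le90\,V\alpha^5\,\frac{C^2}{\mu}\,\big(2+\ln(\alpha dC)\big).
\]
\end{corollary}

\begin{proof}
The row sums $\alpha_i$ of $(\Id-H)^{-1}$ satisfy $\alpha_i=1+\sum_jH_{ij}\alpha_j\ge1$. Take $\phi_i(s)=\alpha_is$ and one group per queue, so that $N\le\alpha C$.

Fix $I=[m,M]$. If $m_i=0<M_i$, a service of $i$ lowers $M_i-m_i$ by one and raises $M_j-m_j$ by at most $|v_j|$. The services of $i$ then contribute at least
\[
\mu_i\Big(\alpha_i-\sum_jH_{ij}\alpha_j\Big)=\mu_i
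\]
to the left side of \eqref{eq:diss}, and $\mu_i$ is their total probability. Every other event is uniform on $I$, so it is either neutral or lowers $W$ by at least one. Thus $\theta=1$, and $1+\kappa\le3\alpha V$ by \eqref{eq:excess}.

If $x\le y$ and $x_i<y_i$, apply a random service of $i$ to $y$ and the empty word to $x$. By the same computation, the mean distance drops by at least one. So the automaton is $(1,\mu)$-steerable.
\end{proof}

For a Jackson network, with or without negative customers, $H$ is the routing matrix. The hypothesis then says only that the exit can be reached from every queue, and $\alpha$ is the largest mean length of a route. Theorem \ref{thm:tight}(ii) shows that the dependence on $C$ is optimal up to a factor $(\log\log C)^2$.

\subsection{Blocking, Multiple Servers and Index Routing}

\begin{corollary}\label{cor:block}
Consider a network made of routing events, each with policy CL or RS. Suppose that every queue is joined to the outside by a path of at most $L$ events $a_{ij}$, each of probability at least $p_0$. Then, with $D=\sum_iC_i$,
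\[
\E\tau_e\le15\,L\,(2/p_0)^L\,D^2\,(2+\ln D).
\]
\end{corollary}

\begin{proof}
Lemma \ref{lem:routing} gives dissipativity. Let $x\le y$ with $x_i<y_i$, and take such a path from $i$ to the outside, without repeated queues. Order its events as follows: an intermediate queue that is full in $y$ sends before it receives, and any other receives before it sends. These constraints orient a path, so they are consistent. In this order every move succeeds, and the resulting word maps $y$ to $y-e_i$. Hence the automaton is $(L,p_0^L)$-steerable.
\end{proof}

Exponential growth in $L$ cannot be avoided. The open exclusion process with reverse bias is such a network with $C=1$, and its mixing time is exponential in its length \cite[Theorem 1.4]{GNS}.

\subsection{Joins and General ASHEs}

Every kind of ASHE is allowed once the blocking events are rare enough. The threshold depends neither on the capacities nor on the number of queues.

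\begin{corollary}\label{cor:ashe}
Consider an automaton made of ASHEs with $\|v\|_1\le V$, where $V$ is an integer. Let $\mu>0$, $r\ge2$ and $\eta=1/(4r)$. Suppose that, for each queue $i$:
\begin{itemize}
\item there are a plain arrival and a plain departure at $i$, each of probability at least $\mu$;
\item the events active at $i$ have total probability at most $r\mu$;
\item those among them with $\Rel\ne\emptyset$ have total probability at most $\mu\eta^V/(8V)$.
\end{itemize}
Then $\E\tau_e\le K'\mu^{-1}C^2\ln(2dC)$, where $K'$ depends only on $r$ and $V$.
\end{corollary}

\begin{proof}
The \emph{depth} of a segment $\{s,s+1\}$ of $\{0,\dots,C_i\}$ is $k=\min\{s,C_i-s-1\}$. Give this segment the length $1+\eta+\dots+\eta^{\min\{k,V\}}$. This defines a scale with $\alpha=2$. Take one group per queue.

Fix $I=[m,M]$. Call queue $i$ \emph{exposed} if $[m_i,M_i]$ contains a segment of depth less than $V$. Let $n$ be the number of exposed queues.

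An event that is uniform on $I$ translates or collapses each segment. A segment of depth at least $V$ cannot grow, and if it shrinks, it loses at least $\eta^V$. A segment of depth $k<V$ grows by at most $2\eta^{k+1}$, and it loses $\eta^k$ under the plain event directed towards the nearest boundary. Summed over the uniform events, its mean change is at most
\[
2r\mu\eta^{k+1}-\mu\eta^k\le-\mu\eta^V/2 .
\]

An event that is not uniform on $I$ has $\Rel\ne\emptyset$. Moreover, some component is critical on part of $I$ only, so the event is active at an exposed queue. These events have total probability at most $n\mu\eta^V/(8V)$, and each raises $W$ by at most $2V$.

Let $p_1$ be the probability of the non-neutral events that are active at no exposed queue. Each of them shrinks a segment of an unexposed queue. Altogether,
\[
W(I)-\E\,W(I\edot a)\ge n\mu\eta^V/4+\eta^Vp_1\ge\eta^{V+1}(nr\mu+p_1).
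\]
The probability of a non-neutral event is at most $nr\mu+p_1$, so \eqref{eq:diss} holds with $\theta=\eta^{V+1}$. The plain departures make the automaton $(1,\mu)$-steerable. Finally $N\le2C$, and $\kappa\le4V/\theta$ by \eqref{eq:excess}.
\end{proof}

\section{Conclusion}

For dissipative events, the assumption that the envelopes meet can be removed from the theorem of \cite{BGP}. In fixed dimension, EPSA is then within a logarithmic factor of the mixing time, as in the monotone case. On the networks of Section \ref{sec:ex} it takes $O(C^2\log C)$ steps, and this order is attained. When each queue has a plain event, desynchronization achieves the best possible order $C^2$.

Dissipativity is a sufficient condition only, and we have not characterized the networks with frequent joins on which EPSA is fast. We also do not know whether the constant $K$ of Theorem \ref{thm:main}(a) can be taken independent of $d$, or whether the order $C^2$ can always be reached without a plain event at every queue.

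\appendix

\section{Proof of Lemma \ref{lem:det}}\label{app}

We start from Fredholm's classical estimate for determinants. Expand $\det(\Id-B)$ in principal minors of $B$. By Hadamard's inequality, the minor on a set $J$ of $n$ indices has modulus at most $n^{n/2}\prod_{j\in J}\max_i|B_{ij}|$. So, whatever the size of $B$,
\begin{equation}\label{eq:fred}
|\det(\Id-B)|\le\Phi(\nu(B)),\qquad\text{where}\quad\Phi(s)=1+\sum_{n\ge1}\frac{n^{n/2}s^n}{n!}<\infty .
\end{equation}

For complex $z$ with $|z|\le1+c$ we have $\|zQ_2\|\le1-c$, and hence $\|(\Id-zQ_2)^{-1}\|\le1/c$. Put
\[
B(z)=z(\Id-zQ_2)^{-1}Q_1,\qquad F(z)=\det(\Id-B(z)).
\]
Then $\nu(B(z))\le2K_0/c$. The function $F$ is analytic near this disc, and $F(0)=1$.

By hypothesis, the series $U(z)=\sum_kz^kQ^k\xi$ converges for $|z|<2$. It satisfies $(\Id-zQ)U=\xi$, that is,
\[
(\Id-B)\,U=(\Id-zQ_2)^{-1}\xi .
\]
Fix an index $j$. By Cramer's rule, $FU_j$ is the determinant obtained from $\Id-B$ by replacing column $j$ with the right side. This new matrix is $\Id-B'$ with $\nu(B')\le\nu(B)+1+1/c$. With $\Phi_0=\Phi((2K_0+2)/c)$, inequality \eqref{eq:fred} gives
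\[
|F(z)|\le\Phi_0\quad\text{and}\quad|F(z)U_j(z)|\le\Phi_0\qquad(|z|\le1+c).
\]

On the circle $|z|=1+c$, the subharmonic function $\ln|U_j|$ is therefore at most $\ln(\Phi_0/|F|)$. This majorant is nonnegative. By Jensen's formula and $F(0)=1$, its mean over the circle is at most $\ln\Phi_0$. At a point of modulus $1+c/2$, the Poisson kernel of the disc is at most $(4+3c)/c\le5/c$. Hence $|U_j|\le\Phi_0^{5/c}$ on the circle $|z|=1+c/2$. Cauchy's inequality for the coefficients of $U_j$ now proves the lemma with $K_1=\Phi_0^{5/c}$. \qed

\end{document}
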